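\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\poly}{poly}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Medians in near-linear time]{Medians in graphs with $G^p$-connected medians in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A median of a vertex-weighted graph $G$ is a vertex minimizing the weighted sum of distances to all vertices. The graph has $G^p$-connected medians if, for all weights, every vertex that is optimal within distance $p$ is a median. We show that this unimodality alone makes the median problem easy. In any such graph with $n$ vertices, $m$ edges, and polynomially bounded integer weights, a median can be computed in expected time $m\cdot\poly(D,\log n)$, where $D$ is the largest size of a ball of radius $p$. For fixed $p$ and bounded degree this is near-linear. The algorithm learns a reweighting of polylogarithmic support that has the same median, and it accesses the graph only by breadth-first searches. Under the Hitting Set conjecture, neither unimodality nor the dependence on $D$ can be dropped. For $p=1$ we also prove that steepest descent follows a shortest path to the median. This yields an $O(m\log^2 n)$ algorithm for Helly graphs of arbitrary degree, improving over the existing $\widetilde O(m\sqrt n)$ algorithm.
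\end{abstract}

\maketitle

\section{Introduction}

Given a connected graph with nonnegative weights on its vertices, the \emph{median problem} asks for a vertex minimizing the weighted sum of distances to all vertices. It is the discrete form of the Fermat--Weber problem and a basic model of facility location~\cite{Hakimi}. One breadth-first search (BFS) evaluates the objective at one vertex, so $O(nm)$ time suffices for a graph with $n$ vertices and $m$ edges. A truly subquadratic algorithm for sparse graphs would refute the Hitting Set (HS) conjecture~\cite{AVW}. Faster algorithms therefore have to use structure.

In Euclidean space and in trees the relevant structure is convexity, which makes local minima global. Bandelt and Chepoi~\cite{BC} characterized the graphs in which, for all weights, every local median is a median. These \emph{graphs with connected medians} include median graphs, weakly median graphs, Helly graphs, and basis graphs of matroids. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{Gp} extended the theory to \emph{graphs with $G^p$-connected medians}, in which local optimality is tested in a ball of radius $p$. They showed that bridged graphs, graphs with convex balls, bucolic graphs, and bipartite absolute retracts have $G^2$-connected medians. Thus unimodality is common to many of the principal classes of metric graph theory.

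For median graphs, the same authors~\cite{BCCV} gave a linear time algorithm. It is motivated by unimodality, but it relies on halfspaces and on the majority rule. As shown in~\cite{BCCV}, that rule holds in no other bipartite graphs. It is natural to ask whether unimodality by itself leads to a near-linear algorithm. In this paper, we show that it does whenever the balls of radius $p$ are small.

\subsection*{Our results and motivation}
Let $G$ have $G^p$-connected medians, let $D$ be the largest size of a ball of radius $p$, and let the weights be integers bounded by $w_{\max}$. We compute a median of $G$ in expected time $m\cdot\poly(D,\log(nw_{\max}))$ (Theorem~\ref{main}). The polynomial is the same for all $p$ and all graphs, and no embedding or decomposition of $G$ is needed. Both hypotheses are needed under the HS conjecture (Proposition~\ref{hard}).

Local search may take a linear number of steps, and a graph has no coordinates in which to run a cutting-plane method. We work with the weights instead. We look for new weights, supported on few vertices, that have the same median $x^*$. Such an instance is solved by a few BFS runs. By unimodality, the new weights only have to satisfy fewer than $D$ linear inequalities, one for each vertex near $x^*$. The difficulty is that these inequalities are unknown, since $x^*$ is.

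Our main technical contribution is a method for learning them from wrong answers. If a random reweighting has a median $u\ne x^*$, then the distances from the vertices near $u$ span a known space containing a vector that dominates a combination of the unknown inequalities. The error then has one of two causes. Either some rare but influential vertices were missed, and we sample them more often. Or the error is ordinary sampling noise, and we obtain a new linear constraint that removes this noise from all later samples. In both cases a determinant attached to $x^*$ increases, and it can do so only $\poly(D,\log(nw_{\max}))$ times.

For $p=1$ we give a second, much simpler algorithm. We prove that, for generic weights, the best neighbor of any other vertex lies on a shortest path to the median. Binary search then finds a median in expected time $O(m(\Delta+\log n)\log n)$, where $\Delta$ is the maximum degree, and in expected time $O(m\log^2 n)$ in every Helly graph (Theorem~\ref{connected}).

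Our algorithms are randomized, although their output is always correct. They return one median and not the whole median set. The polynomial in Theorem~\ref{main} has a large degree, which we have not optimized. On median graphs, the algorithm of~\cite{BCCV} remains faster.

\subsection*{Related work}
Sampling gives approximate medians in any metric space~\cite{Indyk}. Exact medians can be computed in near-linear time for bounded treewidth~\cite{CK} and in subquadratic time for planar graphs~\cite{Cabello}. For graphs with $G^p$-connected medians, the best general method known to us is local search from the best vertex of a random sample, as in Aldous~\cite{Aldous}. It takes $\widetilde O(m\sqrt{nD})$ time. Ducoffe~\cite{Ducoffe} combined this method with a linear time local step to compute medians of Helly graphs in $\widetilde O(m\sqrt n)$ time.

Our main algorithm can be viewed as an analogue, for sums, of Clarkson's reweighting algorithm for maxima of convex functions~\cite{Clarkson}. The doubling of sampling probabilities comes from there. We also use balanced sampling~\cite{DT}, Lewis weights~\cite{CP}, outlier removal in the spirit of~\cite{DV,Sever}, and the determinant argument behind barycentric spanners~\cite{AK}. Binary search in graphs is due to Emamjomeh-Zadeh, Kempe, and Singhal~\cite{EKS}, and its implementation by sampled medians to Dereniowski, {\L}ukasiewicz, and Uzna\'nski~\cite{DLU}. Our steepest descent property is analogous to the minimizer cut property of M-convex functions~\cite{Murota}.

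\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected graph with $n\ge2$ vertices, $m$ edges, and distance $d$. We write $B_p(x)=\{y:d(x,y)\le p\}$ and $B_p^\circ(x)=B_p(x)\setminus\{x\}$. The \emph{interval} $I(u,v)$ is the set of vertices on shortest $(u,v)$-paths. For an edge $uv$, let $W(u,v)=\{z:d(u,z)<d(v,z)\}$.

For $w:V\to\R_{\ge0}$, the \emph{median function} is $F_w(x)=\sum_z w(z)d(x,z)$. Its minimizers are the \emph{medians}, and they form the set $\Med_w(G)$. A vertex $x$ is a \emph{$p$-local median} if it minimizes $F_w$ on $B_p(x)$. The graph $G^p$ joins the vertices at distance at most $p$. We say that $G$ has \emph{$G^p$-connected medians} if $\Med_w(G)$ is connected in $G^p$ for every $w$, and \emph{connected medians} if this holds with $p=1$. The integer $p$ is given to the algorithm. We set $D=\max_x|B_p(x)|$, which can be computed in $O(nD^2)$ time.

Input weights are integers between $0$ and $w_{\max}\ge1$. Arithmetic operations, square roots, and random choices have unit cost.

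Functions on $V$ are viewed as vectors of $\R^V$, with the usual scalar product and $\ell_1$-norm. Inequalities, products, minima, and absolute values of vectors are coordinatewise. For $X\subseteq V$, we denote by $\one_X$ its indicator vector, and we set $\one=\one_V$ and $a(X)=\ip{\one_X}{a}$.

\section{Facts about graphs with $G^p$-connected medians}\label{facts}

From now on, $G$ has $G^p$-connected medians. The first property is from~\cite{BC,Gp}, the second is its dual form, and the third is a standard perturbation. The short proofs are in the Appendix.

\begin{lemma}[Unimodality]\label{unimodal}
For every $w$, every $p$-local median is a median.
\end{lemma}

\begin{lemma}[Tangent Inequality]\label{tangent}
For any distinct $x,u\in V$ there are numbers $\lambda_y\ge0$, $y\in B_p^\circ(x)$, not all zero, such that
\[
d(u,z)-d(x,z)\ \ge \sum_{y\in B_p^\circ(x)}\lambda_y\bigl(d(y,z)-d(x,z)\bigr)\qquad\text{for all }z\in V.
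\]
\end{lemma}

Call $w$ \emph{generic} if its values are positive integers and $F_w$ is injective.

\begin{lemma}[Perturbation]\label{perturb}
Let $w$ be integral and let $w'=n^5w+\xi$, where the $\xi(z)$ are independent and uniform in $\{1,\dots,n^3\}$. Then $\Med_{w'}(G)\subseteq\Med_w(G)$, and $w'$ is generic with probability at least $3/4$.
\end{lemma}

\section{Computation of sparse reweightings}\label{tools}

In this section we describe the linear algebra used by the algorithm. Subspaces are represented by bases, $r\geq 1$ bounds their dimensions, and $q\in\R^V$ is a positive vector with $1\le q(V)\le2$.

\subsection{Balanced samples}
The following sampler is a form of the method of~\cite{DT}.

\begin{lemma}\label{sampler}
Let $M\subseteq\R^V$ be a subspace of dimension at most $r$. In $O(nr^3)$ time one can draw a vector $\alpha\ge0$ with at most $r+1$ nonzero entries such that $\EE\alpha=\one$ and, always,
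\[
\ip{\alpha}{q}=q(V)\qquad\text{and}\qquad\ip{\alpha}{\mu}=\ip{\one}{\mu}\quad\text{for all }\mu\in M.
\]
\end{lemma}

\begin{proof}
Start with $\alpha=\one$. While $\alpha$ has at least $r+2$ nonzero entries, find a vector $\kappa\ne0$ that is supported on $r+2$ of them and is orthogonal to $M$ and $q$. Since $q>0$, the vector $\kappa$ has entries of both signs. Let $t_+,t_->0$ be maximal with $\alpha+t_+\kappa\ge0$ and $\alpha-t_-\kappa\ge0$. Move to the first vector with probability $t_-/(t_++t_-)$, and to the second otherwise. This preserves the expectation and the constraints, and it shrinks the support.
\end{proof}

We call $\alpha$ a \emph{balanced sample} for $(M,q)$.

\subsection{Leverages and Lewis weights}
For a subspace $Z\subseteq\R^S$, the \emph{leverage} of $i\in S$ is $\max\{a(i)^2:a\in Z,\ \sum_ja(j)^2\le1\}$. It is the $i$th diagonal entry of the orthogonal projector onto $Z$. Hence the leverages sum to $\dim Z$. The next lemma is due to Cohen and Peng~\cite{CP}; we include a proof of the form that we need.

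\begin{lemma}\label{lewis}
Let $M\subseteq\R^V$ have dimension at most $r$. In $n\cdot\poly(r,\log n)$ time one can compute $\ell\ge0$ such that $\ell(V)\le4r$ and $|\mu|\le\|\mu\|_1\,\ell$ for all $\mu\in M$.
\end{lemma}

\begin{proof}
Let $e_z$, $z\in V$, be the rows of a matrix whose columns form an orthonormal basis of $M$. Set $\ell(z)=0$ if $e_z=0$, and ignore these coordinates. For a positive vector $\ell$ let
\[
(\Theta\ell)(z)=\Bigl(e_z^T\Bigl(\sum_y e_ye_y^T/\ell(y)\Bigr)^{-1}e_z\Bigr)^{1/2}.
\]
The map $\Theta$ is monotone, and $\Theta(c\ell)=\sqrt c\,\Theta\ell$. Let $\ell_j=\Theta^j\one$. Then $\ell_1(z)=\|e_z\|_2\le1$, and the matrix $\sum_ye_ye_y^T/\ell_1(y)$ has its eigenvalues in $[1,n]$. By induction, $n^{-2^{-j}}\ell_j\le\ell_{j+1}\le\ell_j$ for $j\ge1$. We thus reach, in $O(\log n)$ steps, a vector $\ell$ with $\ell/2\le\Theta\ell\le\ell$.

Since $\sum_z(\Theta\ell)(z)^2/\ell(z)=\dim M$, we have $\ell(V)\le4r$. Let $\mu\in M$ and $b^2=\sum_z\mu(z)^2/\ell(z)$. The Cauchy--Schwarz inequality gives $|\mu|\le b\,\Theta\ell\le b\ell$. Therefore $b^2\le b\|\mu\|_1$, that is, $b\le\|\mu\|_1$.
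\end{proof}

\subsection{Exceptional vertices}
Let $Y=(y_1,\dots,y_N)$ be independent vertices with distribution $q/q(V)$. Define the seminorm
\[
\|a\|_Y=\Bigl(\sum_{i=1}^N\bigl(a(y_i)/q(y_i)\bigr)^2\Bigr)^{1/2}.
\]
For a subspace $Z$, call $z$ \emph{exceptional} if $|a(z)|>q(z)\|a\|_Y$ for some $a\in Z$. This is a comparison of two quadratic forms on $Z$. Thus the set $O(Z,Y)$ of exceptional vertices can be computed in $(n+N)\poly(r)$ time.

\begin{lemma}\label{exceptional}
Let $Z$ and $M$ be fixed subspaces of dimension at most $r$.
\begin{enumerate}[(i)]
\item With probability at least $19/20$, $q(O(Z,Y))\le80r/N$.
\item Suppose that $|\mu|\le A\|\mu\|_1q$ for all $\mu\in M$, and that $N\ge320A^2r$. Then, with probability at least $19/20$, $\|\mu\|_1\le3\|\mu\|_Y/\sqrt N$ for all $\mu\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Draw one more vertex $y_0$. It is exceptional exactly when the index $0$ has leverage greater than $1/2$ in the space $\{(a(y_i)/q(y_i))_{0\le i\le N}:a\in Z\}$. At most $2r$ indices have this property. By symmetry, $\EE\,q(O(Z,Y))\le2r\,q(V)/(N+1)\le4r/N$. Apply Markov's inequality.

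(ii) Consider the functions $f=\mu/q$, $\mu\in M$, in $L^2(q/q(V))$. We have $\|\mu\|_1\le2\|f\|_{L^2}$, whence $|f|\le2A\|f\|_{L^2}$ everywhere. Let $b(z)$ be the vector of values at $z$ of an orthonormal basis of this function space. Then $\|b(z)\|_2\le2A$ and $\EE\|b\|_2^4\le4A^2r$. So the squared Frobenius distance from $\frac1N\sum_ib(y_i)b(y_i)^T$ to the identity has expectation at most $4A^2r/N\le1/80$. With probability at least $19/20$ the distance is at most $1/2$. In this case $\|\mu\|_Y^2\ge\frac N2\|f\|_{L^2}^2\ge\frac N8\|\mu\|_1^2$.
\end{proof}

\section{The median of $G$}\label{median}

Until Section~\ref{conclusion}, $w$ is generic and $x^*$ is the unique median. For $u\in V$ let
\[
c_u=\bigl(w(z)d(u,z)\bigr)_{z\in V}\qquad\text{and}\qquad T_u=\operatorname{span}\{c_y-c_u:y\in B_p(u)\}.
\]
Then $F_w(u)=\ip{\one}{c_u}$ and $F_{\alpha w}(u)=\ip{\alpha}{c_u}$. The space $T_u$ has dimension less than $D$ and is computed by at most $D$ BFS runs. If $\alpha$ has $k$ nonzero entries, then $k$ BFS runs compute $F_{\alpha w}$ at all vertices.

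\subsection{The algorithm}
We use the following parameters, each defined from the preceding ones:
\begin{gather*}
L=\lceil\log_24n\rceil,\qquad \eta=\frac1{40DL},\qquad \delta=\frac1{200D^2},\qquad J_0=\Bigl\lceil\frac{D^2}{\eta}\ln\frac{2Ln\,w(V)}{\delta}\Bigr\rceil,\\
J=8(J_0+1),\qquad r=JD,\qquad A=8Jr,\qquad N=\Bigl(\frac{10^6ArD}{\eta}\Bigr)^2,\qquad \Lambda=480DN,\\
h=\frac1{\eta^2},\qquad \tau=\Bigl(\frac{\eta}{42Dh}\Bigr)^2,\qquad K=\frac{16\Lambda^2hD}{\tau\eta^2}.
\end{gather*}
All of them and their inverses are bounded by $\poly(D,\log(n\,w(V)))$.

Algorithm~\ref{alg} maintains a sampling vector $q$ and a subspace $M$ on which the samples make no error. Its inner loop discards samples with unusually large influence. Without this loop, one heavily overweighted vertex could pull the candidate $u$ to a place where nothing useful is learned.

\begin{algorithm}[ht]
\caption{LearnMedian($G,p,w$)}\label{alg}
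\DontPrintSemicolon
$q\leftarrow\one/n$, \ $M\leftarrow\{0\}$\;
\For{$J$ rounds}{
 $q\leftarrow q+\ell/A$, where $\ell$ is given by Lemma~\ref{lewis} for $M$\;\label{flatten}
 Draw independent balanced samples $\alpha^1,\dots,\alpha^K$ for $(M,q)$ and compute all $F_i=F_{\alpha^iw}$\;
 $S_1\leftarrow\{1,\dots,K\}$\;
 \For{$t=1,\dots,2h$}{
  $u_t\leftarrow$ the first vertex minimizing $\sum_{i\in S_t}F_i$\;
  $Z_t\leftarrow$ the span in $\R^{S_t}$ of the constant vector and of $(F_i(y)-F_i(u_t))_{i\in S_t}$, $y\in B_p(u_t)$\;
  $S_{t+1}\leftarrow S_t$ without the indices of leverage greater than $\tau$ in $Z_t$\;
 }
 Draw $t$ uniformly from $\{1,\dots,2h\}$ and set $u\leftarrow u_t$\;
 \lIf{$u$ is a $p$-local median for $w$}{\Return $u$}
 Draw $N$ independent vertices $Y$ from $q/q(V)$ and set $O\leftarrow O(M+T_u,Y)$\;
 \If{$\|\cdot\|_Y$ is a norm on $M$}{
  Let $Pa$ denote the element of $M$ closest to $a$ for $\|\cdot\|_Y$\;
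  $M\leftarrow M+\{(v-Pv)\one_{V\setminus O}:v\in T_u\}$\;\label{learn}
 }
 \lIf{$q(O)\le1/(2J)$}{double $q$ on $O$}\label{double}
}
\Return failure\;
\end{algorithm}

A round increases $q(V)$ by at most $4r/A+1/(2J)=1/J$. The map $P$ is linear, so a round increases $\dim M$ by less than $D$. Hence $q\ge\one/n$, $1\le q(V)\le2$, and $\dim(M+T_u)\le r$ whenever these objects are used. After line~\ref{flatten} we have
\begin{equation}\label{flat}
|\mu|\le A\|\mu\|_1q\qquad\text{for all }\mu\in M.
\end{equation}
Since $\dim Z_t\le D$, the inner loop removes at most $2hD/\tau$ indices. By the choice of $K$,
\begin{equation}\label{removed}
h+\frac{2hD}{\tau}\le\frac{\eta K}{4\Lambda}.
\end{equation}
In particular $|S_t|\ge K/2$ for all $t$.

\subsection{The potential}
Let $k=|B_p^\circ(x^*)|<D$. For $\lambda\in\R^k$, indexed by $B_p^\circ(x^*)$, set
\[
g(\lambda)=\sum_{y}\lambda_y(c_y-c_{x^*}).
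\]
Since $w$ is generic, $F_w(y)\ge F_w(x^*)+1$ for $y\ne x^*$. Therefore
\begin{equation}\label{sharp}
\ip{\one}{g(\lambda)}\ge\|\lambda\|_1\qquad\text{if }\lambda\ge0.
\end{equation}
Let $\omega(z)=\log_2(4/q(z))$, so that $1\le\omega(z)\le L$. Define a norm on $\R^k$ by
\[
\|\lambda\|_{q,M}=\delta\|\lambda\|_1+\min_{\mu\in M}\ \ip{\omega}{|g(\lambda)-\mu|}.
\]
The \emph{potential} is
\[
\Phi=\max\bigl\{|\det(b_1,\dots,b_k)|:\|b_j\|_{q,M}\le1\text{ for all }j\bigr\}.
\]
It is used only in the analysis.

\begin{lemma}\label{range}
The potential never decreases, and $\ln\Phi$ increases by at most $J_0\eta/D$ in total.
\end{lemma}

\begin{proof}
As $q$ and $M$ grow, the norm decreases. A vector of norm at most $1$ has $\ell_1$-norm at most $1/\delta$, so $\Phi\le\delta^{-k}$. Each coordinate unit vector has norm at most $\delta+Ln\,w(V)\le2Ln\,w(V)$, so $\Phi\ge(2Ln\,w(V))^{-k}$.
\end{proof}

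\subsection{The progress made in one round}
Fix a round, and let $q,M,\Phi$ be the values just after line~\ref{flatten}. Choose $b_1,\dots,b_k$ attaining $\Phi$. Write $g(b_j)=\mu_j+\rho_j$, where $\mu_j\in M$ attains the minimum in $\|b_j\|_{q,M}$. Set
\[
R=\sum_j|\rho_j|,\qquad\text{so that}\qquad R(V)\le D.
\]
The next lemma describes what a wrong candidate reveals.

\begin{lemma}\label{vectors}
For each $u\ne x^*$ there are $\lambda=\sum_j\gamma_jb_j\ge0$, $v\in T_u$, $\mu\in M$, and $\rho,C\in\R^V$ such that:
\begin{enumerate}[(i)]
\item $\max_j|\gamma_j|\ge1/D$;
\item $g(\lambda)=\mu+\rho$ and $|\rho|\le R$;
\item $v=g(\lambda)+C$ and $C\ge0$;
\item $\ip{\alpha}{v}\le0$ for every $\alpha\ge0$ such that $u\in\Med_{\alpha w}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{tangent} once at $x^*$ and once at $u$, and multiply by $w$. We obtain $\lambda,\lambda'\ge0$ with $\lambda\ne0$ and
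\[
g(\lambda)\ \le\ c_u-c_{x^*}\ \le\ v:=-\sum_{y\in B_p^\circ(u)}\lambda'_y(c_y-c_u).
\]
This gives (iii) and (iv). Both remain true when we scale $\lambda$ and $v$ by the same positive factor so that $\|\lambda\|_{q,M}=1$. The triangle inequality then gives $\sum_j|\gamma_j|\ge1$, whence (i). Replacing $b_j$ by $\lambda$ multiplies the determinant by $\gamma_j$, so $|\gamma_j|\le1$ by maximality. Thus (ii) holds with $\mu=\sum_j\gamma_j\mu_j$ and $\rho=\sum_j\gamma_j\rho_j$.
\end{proof}

We fix these objects for every $u\ne x^*$ before the random choices of the round. We set
\[
a=v-\mu=\rho+C\in M+T_u,
\]
and we omit the dependence on $u$ from the notation.

\begin{proposition}\label{progress}
Conditionally on the past, with probability at least $1/4$ the round returns $x^*$ or multiplies $\Phi$ by at least $e^{\eta/D}$.
\end{proposition}

\begin{proof}
We may suppose that $Y$ is drawn at the beginning, independently of the $\alpha^i$ and of $t$. Then $O=O(M+T_u,Y)$ is defined for every vertex $u$. For $u\ne x^*$ let $C^\flat=\min(C,2\Lambda q)$. Let $a^\flat$ be equal to $a$ at the vertices $z\notin O$ with $|a(z)|\le\Lambda q(z)$, and to $0$ elsewhere. Set $\beta_i=\ip{\alpha^i}{R}$ and $H=20DK/h$. Call the index $i$ \emph{heavy} if $\beta_i>H$.

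\medskip\noindent\emph{The random events.} Consider the following six events. In (D) and (F), $u$ is the vertex $u_t$ selected by the algorithm, and (F) is required only if $u\ne x^*$.
\begin{enumerate}[(A)]
\item $\sum_{i=1}^K\beta_i\le20DK$.
\item For every $u\ne x^*$,
\begin{align}
\textstyle\sum_{i=1}^K\ip{\alpha^i}{C^\flat}&\ge K\bigl(C^\flat(V)-\eta\bigr),\label{b1}\\
\textstyle\sum_{i=1}^K\ip{\alpha^i}{a^\flat}&\ge K\bigl(a^\flat(V)-\eta\bigr),\label{b2}\\
\textstyle\sum_{i=1}^K\min\bigl(\ip{\alpha^i}{R\one_O},H\bigr)&\le K\bigl(2R(O)+\eta\bigr).\label{b3}
\end{align}
\item No index of $S_t\setminus S_{t+1}$ is heavy.
\item $q(O)\le80r/N$.
\item $\|\nu\|_1\le3\|\nu\|_Y/\sqrt N$ for all $\nu\in M$.
\item $\sum_{j=1}^N(R+C^\flat)(y_j)/q(y_j)\le20N\,(R+C^\flat)(V)$.
\end{enumerate}
The selected vertex is independent of $Y$. So each of (A), (D), (E), (F) fails with probability at most $1/20$, by Markov's inequality, Lemma~\ref{exceptional}, and~\eqref{flat}.

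For (B), fix $Y$ and $u$. Since $\ip{\alpha^i}{q}\le2$, the terms in~\eqref{b1} and in~\eqref{b2} lie in intervals of length $4\Lambda$. By Hoeffding's inequality, each of these two bounds fails with probability at most $\exp(-K\eta^2/(8\Lambda^2))\le e^{-2L}$. The left side $\Sigma$ of~\eqref{b3} is a sum of independent variables in $[0,H]$, and $\EE\Sigma\le KR(O)$. Hence $\EE e^{\Sigma/H}\le e^{2KR(O)/H}$. Since $\eta K=2LH$, the bound~\eqref{b3} also fails with probability at most $e^{-2L}$. Thus (B) fails with probability at most $3ne^{-2L}\le1/20$.

If (A) holds, there are fewer than $h$ heavy indices. Each is removed at most once, so (C) then fails for at most half of the values of $t$. Altogether, the six events hold with probability at least $1-5/20-1/2=1/4$.

Assume that they hold and that $u=u_t\ne x^*$. By Lemma~\ref{unimodal}, the round does not return. By (D) and (E), the updates of lines~\ref{learn} and~\ref{double} are both performed. We distinguish two cases.

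\medskip\noindent\emph{Case 1: $R(O)\ge\eta$.} Some $j$ satisfies $|\rho_j|(O)\ge\eta/D$. Doubling $q$ on $O$ decreases $\omega$ by $1$ on $O$. Hence the new norm of $b_j$ is at most $1-\eta/D$. Rescaling $b_j$ shows that $\Phi$ is multiplied by at least $e^{\eta/D}$.

\medskip\noindent\emph{Case 2: $R(O)<\eta$.} We will show that the new subspace $M$ almost contains $g(\lambda)$. Let $S=S_t$. For $i\in S$ set
\[
e_i=\ip{\alpha^i}{v}-\ip{\one}{g(\lambda)}=\ip{\alpha^i}{a}-\rho(V),
\]
where the second equality holds because $\alpha^i$ is balanced and $\mu\in M$. By the first expression, the vector $(e_i)_{i\in S}$ belongs to $Z_t$. By the second, $e_i\ge\ip{\alpha^i}{C}-\beta_i-D$. Lemma~\ref{vectors}(iv), applied to $\sum_{i\in S}\alpha^i$, and~\eqref{sharp} give
\begin{equation}\label{negative}
\sum_{i\in S}e_i\le-|S|\,\|\lambda\|_1\le0.
\end{equation}
Together with (A), this yields
\begin{equation}\label{crude}
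|S|\,\|\lambda\|_1+\sum_{i\in S}\ip{\alpha^i}{C}\le21DK.
\end{equation}
In particular, $\|\lambda\|_1\le42D$.

First we bound $a$ outside $O$. By~\eqref{removed}, the indices outside $S$ contribute at most $\eta K$ to the left side of~\eqref{b1}. So~\eqref{b1} and~\eqref{crude} imply $C^\flat(V)\le21D+2\eta\le23D$. The sum in (F) is therefore at most $480DN=\Lambda$. It follows that $C^\flat<2\Lambda q$ on $Y$, and thus $C^\flat=C$ on $Y$. Since $|a|\le R+C$, we obtain
\begin{equation}\label{aY}
\|a\|_Y\le\Lambda.
\end{equation}
By the definition of $O$, we have $|a|\le\Lambda q$ outside $O$. That is, $a^\flat=a\one_{V\setminus O}$.

Next we bound the contribution of the heavy indices. The negative parts of the $e_i$ sum to at most $21DK$. By~\eqref{negative}, $\sum_{i\in S}|e_i|\le42DK$. By (C), a heavy index $i\in S$ has leverage at most $\tau$ in $Z_t$. Hence $|e_i|\le42DK\sqrt\tau=\eta K/h$. So the heavy indices contribute at least $-\eta K$ to $\sum_{i\in S}e_i$.

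If $i\in S$ is not heavy, then $a\ge-R$ gives
\[
e_i\ge\bigl(\ip{\alpha^i}{a^\flat}-\rho(V)\bigr)-\min\bigl(\ip{\alpha^i}{R\one_O},H\bigr).
\]
The first term on the right has absolute value at most $2\Lambda+D\le4\Lambda$ for every $i\le K$. By~\eqref{removed}, extending its sum to all $K$ indices changes that sum by at most $\eta K$. Using~\eqref{negative}, \eqref{b2}, and~\eqref{b3}, we get
\[
0\ \ge\ \frac1K\sum_{i\in S}e_i\ \ge\ -\eta+\bigl(a^\flat(V)-\rho(V)-2\eta\bigr)-3\eta.
\]
Here $a^\flat(V)-\rho(V)=C(V\setminus O)-\rho(O)\ge C(V\setminus O)-\eta$. Consequently,
\begin{equation}\label{smallC}
C(V\setminus O)\le7\eta.
\end{equation}

Finally, let $\nu=Pa\in M$. Then $\|\nu\|_Y\le\Lambda$ by~\eqref{aY}. By~\eqref{flat}, (D), and (E),
\[
|\nu|(O)\le A\cdot\frac{80r}{N}\cdot\frac{3\Lambda}{\sqrt N}=\frac{115200\,ArD}{\sqrt N}\le\eta.
\]
Since $P\mu=\mu$, we have $v-Pv=a-\nu$. So the new subspace contains
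\[
\mu'=\mu+\nu+(a-\nu)\one_{V\setminus O}.
\]
Now $g(\lambda)-\mu'=(\rho-\nu)\one_O-C\one_{V\setminus O}$, which has $\ell_1$-norm at most $9\eta$ by~\eqref{smallC}. The new norm of $\lambda$ is therefore at most $42D\delta+9\eta L<1/(2D)$. Choose $j$ with $|\gamma_j|\ge1/D$ and replace $b_j$ by $2D\lambda$. This shows that $\Phi$ at least doubles, and concludes the proof.
\end{proof}

\subsection{The median $\Med_w(G)$}\label{conclusion}
By Lemma~\ref{range}, the potential can be multiplied by $e^{\eta/D}$ at most $J_0$ times. By Proposition~\ref{progress}, the expected number of rounds executed is thus at most $4(J_0+1)=J/2$. So, for generic weights, Algorithm~\ref{alg} returns $x^*$ with probability at least $1/2$.

A round uses at most $K(r+1)+D$ BFS runs. By Section~\ref{tools}, its other operations take $n\cdot\poly(D,\log(n\,w(V)))$ time. This bound holds whether or not $w$ is generic.

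For arbitrary input weights, perturb them as in Lemma~\ref{perturb} and run Algorithm~\ref{alg}. Start again with a new perturbation if it fails. Each attempt succeeds with probability at least $3/8$. By Lemmas~\ref{unimodal} and~\ref{perturb}, any returned vertex is a median for the input weights. We have proved:

\begin{theorem}\label{main}
Let $G$ be a graph with $G^p$-connected medians whose balls of radius $p$ have at most $D$ vertices. For integer weights bounded by $w_{\max}$, a median of $G$ can be computed by a Las Vegas algorithm in expected time $m\cdot\poly(D,\log(nw_{\max}))$.
\end{theorem}

Since $D\le(\Delta+1)^p$, the results of~\cite{BC,Gp} give the following consequence.

\begin{corollary}
For fixed $p$, polylogarithmic maximum degree, and polynomially bounded integer weights, a median of a graph with $G^p$-connected medians can be computed in expected time $n\log^{O(1)}n$. In particular, under these conditions on degrees and weights, this holds for weakly median graphs, Helly graphs, basis graphs of matroids, bridged graphs, graphs with convex balls, bucolic graphs, and bipartite absolute retracts.
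\end{corollary}

\subsection*{The two hypotheses are needed}
In the HS problem we are given two families $\mathcal A,\mathcal B$, each consisting of $s$ nonempty subsets of a set $U$ of size $O(\log s)$. We ask whether some $a\in\mathcal A$ meets every $b\in\mathcal B$. The HS conjecture excludes algorithms running in time $O(s^{2-\varepsilon})$ for a fixed $\varepsilon>0$. The following reductions are variants of that of~\cite{AVW}.

\begin{proposition}\label{hard}
Suppose that, for some $\varepsilon>0$, medians for polynomially bounded integer weights can be computed in $O(m^{2-\varepsilon})$ time either (i) in all graphs with $G^4$-connected medians, or (ii) in all graphs of maximum degree $4$. Then the HS conjecture is false.
\end{proposition}

\begin{proof}
(i) Take the vertices $\mathcal A\cup U\cup\mathcal B\cup\{x,h_1,h_2\}$. Join each set to its elements, join $x$ to $\mathcal A\cup U$, and join $h_1,h_2$ to $\mathcal A$. The diameter is at most $4$, so the medians are $G^4$-connected. Give weight $1$ to the vertices of $\mathcal B$, weight $2s$ to $h_1$ and $h_2$, and weight $0$ to the others. We have $d(a,b)=2$ if $a$ meets $b$, and $d(a,b)=3$ otherwise. Outside $\mathcal A$, the median function is at least $7s$. Hence its minimum is $6s$ exactly for the positive instances.

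(ii) We may assume that each $b$ meets some $a$. Delete from $U$ the elements that do not lie in members of both families. Let $t=\lceil\log_2(s+|U|)\rceil$. We use rooted trees in which every vertex has at most two children and all leaves have depth $t$. Join each of $h_1,h_2$ to $\mathcal A$ by such a tree. Create a vertex for each incidence between a set and an element. Join each set to its incidences by a tree, and join each element by two trees to its incidences with $\mathcal A$ and with $\mathcal B$.

The resulting graph has maximum degree at most $4$ and size $s\log^{O(1)}s$. It is layered, with $h_1,h_2$ at level $0$, $\mathcal A$ at level $t$, and $\mathcal B$ at level $5t$. Moreover $d(a,b)=4t$ exactly when $a$ meets $b$. Give weight $1$ to the vertices of $\mathcal B$ and weight $w_0=4ts+1$ to $h_1,h_2$. A vertex of value at most $2tw_0+4ts$ must lie in $I(h_1,h_2)$, hence at level at most $t$. So such a vertex exists exactly when some $a\in\mathcal A$ is at distance $4t$ from every $b$.
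\end{proof}

\section{The median problem in graphs with connected medians}

\subsection{The main result}
In this section $p=1$ and the degrees are arbitrary. A \emph{local step} at $x$ is the computation of $F_w$ on $B_1(x)$. A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. Helly graphs have connected medians~\cite{BC}.

\begin{theorem}\label{connected}
A median of a graph with connected medians and integer weights can be computed, in expectation, with $O(\log n)$ local steps and $O(m\log^2n)$ additional time. The total expected time is $O(m(\Delta+\log n)\log n)$ in general and $O(m\log^2n)$ in Helly graphs.
\end{theorem}

\subsection{Steepest descent}

\begin{proposition}\label{steepest}
Let $w$ be generic, with median $x^*$, and let $x\ne x^*$. Then the neighbor of $x$ minimizing $F_w$ belongs to $I(x,x^*)$.
\end{proposition}

\begin{proof}
Let $k=d(x,x^*)$. For $0\le j\le k$, let $u_j$ be the unique minimizer of $F_w$ among the vertices at distance $j$ from $x$. Thus $u_0=x$ and $u_k=x^*$. The lower convex envelope of the points $(j,F_w(u_j))$ is strictly decreasing. Consider one of its edges, of slope $-\lambda<0$, with endpoints at $j_1<j_2$.

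Adding $\lambda$ to $w(x)$ produces the median function $F_w+\lambda d(x,\cdot)$. Vertices at distance greater than $k$ from $x$ are worse than $x^*$ for this function. Hence its minimizers are some of the vertices $u_{j_1},\dots,u_{j_2}$, including the first and the last. They induce a connected subgraph, and $u_i$ can be adjacent to $u_j$ only if $|i-j|=1$. Therefore $u_j$ is adjacent to $u_{j+1}$ for $j_1\le j<j_2$. This holds for every edge of the envelope, so $u_0,u_1,\dots,u_k$ is a shortest path.
\end{proof}

\subsection{The algorithm}
Suppose that $w$ is generic. We maintain a set $U$ containing $x^*$, initially $U=V$. In each round, draw $k=\lceil18\ln4m\rceil$ independent uniform vertices of $U$. By $k$ BFS runs, compute a vertex $x$ of $G$ minimizing the sum of distances to this sample. Perform a local step at $x$, and return $x$ if it is a $1$-local median. Otherwise let $y$ be the best neighbor of $x$, and replace $U$ by $U\cap W(y,x)$. By Proposition~\ref{steepest}, $U$ still contains $x^*$.

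Consider an ordered edge $(y',x')$ with $|U\cap W(y',x')|>\frac23|U|$. By Hoeffding's inequality, more than half of the sample lies in $W(y',x')$, except with probability $e^{-k/18}\le1/(4m)$. In that case $y'$ is better than $x'$ for the sample, so $x\ne x'$. By a union bound, with probability at least $1/2$ the round returns or shrinks $U$ by a factor $2/3$.

Thus $O(\log n)$ rounds suffice with probability at least $1/2$. For arbitrary weights we use Lemma~\ref{perturb}, and we restart if this number of rounds is exceeded or $U$ becomes empty. A local step can always be done by $\Delta+1$ BFS runs. It remains to treat Helly graphs.

\subsection{The local step in Helly graphs}
The next lemma is due to Ducoffe~\cite{Ducoffe}. We recall a proof for completeness.

\begin{lemma}
In a Helly graph, a local step takes $O(m)$ time.
\end{lemma}

\begin{proof}
Run a BFS from $x$ and compute $\sigma(v)=|B_1(v)\cap B_1(x)|$ for all $v$. Let $z$ be at distance $k\ge1$ from $x$. Set
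\[
X(z)=\{y\in B_1(x):d(y,z)\le k\}\qquad\text{and}\qquad X'(z)=\{y\in B_1(x):d(y,z)<k\}.
\]
Every $c\in X'(z)$ satisfies $B_1(c)\cap B_1(x)\subseteq X(z)$. The balls $B_{k-1}(z)$ and $B_1(y)$, $y\in X(z)$, pairwise intersect, so equality holds for some $c\in X'(z)$. It therefore holds for any $c(z)\in X'(z)$ maximizing $\sigma$.

Similarly, let $k\ge2$. Every $c'\in I(x,z)$ at distance $2$ from $x$ satisfies $B_1(c')\cap B_1(x)\subseteq X'(z)$. The Helly property for $B_{k-2}(z)$ and the balls $B_1(y)$, $y\in X'(z)$, shows that equality holds for any such vertex $c'(z)$ maximizing $\sigma$.

Both maximizers are computed in BFS order. Take $c(z)=z$ when $k=1$ and $c'(z)=z$ when $k=2$. Further away, take the best of the choices made for the neighbors of $z$ closer to $x$. For each neighbor $y$ of $x$ we then have
\[
F_w(y)-F_w(x)=w(V)-w(y)-\sum_{z:\,c(z)\in B_1(y)}w(z)-\sum_{z:\,c'(z)\in B_1(y)}w(z).
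\]
After accumulating the weights at the vertices $c(z)$ and $c'(z)$, all these sums are obtained in $O(m)$ time.
\end{proof}

This completes the proof of Theorem~\ref{connected}.

\begin{thebibliography}{99}

\bibitem{AVW} A. Abboud, V. Vassilevska Williams, and J. Wang, \emph{Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs}, SODA 2016.

\bibitem{Aldous} D. Aldous, \emph{Minimization algorithms and random walk on the $d$-cube}, Ann. Probab. \textbf{11} (1983).

\bibitem{AK} B. Awerbuch and R. Kleinberg, \emph{Online linear optimization and adaptive routing}, J. Comput. System Sci. \textbf{74} (2008).

\bibitem{BC} H.-J. Bandelt and V. Chepoi, \emph{Graphs with connected medians}, SIAM J. Discrete Math. \textbf{15} (2002).

\bibitem{BCCV} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and Y. Vax\`es, \emph{Medians in median graphs and their cube complexes in linear time}, J. Comput. System Sci. \textbf{126} (2022); arXiv:1907.10398.

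\bibitem{Gp} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and Y. Vax\`es, \emph{Graphs with $G^p$-connected medians}, Math. Program. \textbf{203} (2024).

\bibitem{Cabello} S. Cabello, \emph{Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs}, ACM Trans. Algorithms \textbf{15} (2019).

\bibitem{CK} S. Cabello and C. Knauer, \emph{Algorithms for graphs of bounded treewidth via orthogonal range searching}, Comput. Geom. \textbf{42} (2009).

\bibitem{Clarkson} K. L. Clarkson, \emph{Las Vegas algorithms for linear and integer programming when the dimension is small}, J. ACM \textbf{42} (1995).

\bibitem{CP} M. B. Cohen and R. Peng, \emph{$\ell_p$ row sampling by Lewis weights}, STOC 2015.

\bibitem{DLU} D. Dereniowski, A. {\L}ukasiewicz, and P. Uzna\'nski, \emph{An efficient noisy binary search in graphs via median approximation}, IWOCA 2021.

\bibitem{DT} J.-C. Deville and Y. Till\'e, \emph{Efficient balanced sampling: the cube method}, Biometrika \textbf{91} (2004).

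\bibitem{Sever} I. Diakonikolas, G. Kamath, D. Kane, J. Li, J. Steinhardt, and A. Stewart, \emph{Sever: a robust meta-algorithm for stochastic optimization}, ICML 2019.

\bibitem{Ducoffe} G. Ducoffe, \emph{Distance problems within Helly graphs and $k$-Helly graphs}, Theoret. Comput. Sci. \textbf{946} (2023).

\bibitem{DV} J. Dunagan and S. Vempala, \emph{Optimal outlier removal in high-dimensional spaces}, J. Comput. System Sci. \textbf{68} (2004).

\bibitem{EKS} E. Emamjomeh-Zadeh, D. Kempe, and V. Singhal, \emph{Deterministic and probabilistic binary search in graphs}, STOC 2016.

\bibitem{Hakimi} S. L. Hakimi, \emph{Optimum locations of switching centers and the absolute centers and medians of a graph}, Oper. Res. \textbf{12} (1964).

\bibitem{Indyk} P. Indyk, \emph{Sublinear time algorithms for metric space problems}, STOC 1999.

\bibitem{Murota} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

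\end{thebibliography}

\appendix
\section{Proofs from Section~\ref{facts}}

\begin{proof}[Proof of Lemma~\ref{unimodal}]
Suppose that $x$ is a $p$-local median but not a median. Then
\[
\lambda=\max_{u\ne x}\frac{F_w(x)-F_w(u)}{d(x,u)}
\]
is positive. Add $\lambda$ to $w(x)$. The new median function $F_w+\lambda d(x,\cdot)$ is minimized at $x$ and at some other vertex, but at no vertex of $B_p^\circ(x)$. The new median set is thus disconnected in $G^p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tangent}]
Write $d_y=d(y,\cdot)\in\R^V$. Consider the cone generated by the coordinate unit vectors and the vectors $d_y-d_x$, $y\in B_p^\circ(x)$. Suppose that it does not contain $d_u-d_x$. By Farkas' lemma there is $w\ge0$ with $\ip{w}{d_y-d_x}\ge0$ for all $y\in B_p^\circ(x)$ and $\ip{w}{d_u-d_x}<0$. This contradicts Lemma~\ref{unimodal}, so the inequality holds. Its left side is negative at $z=u$, so the $\lambda_y$ are not all zero.
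\end{proof}

\begin{proof}[Proof of Lemma~\ref{perturb}]
The function $F_w$ is integral and $0\le F_\xi<n^5$. Hence $F_w(u)<F_w(v)$ implies $F_{w'}(u)<F_{w'}(v)$. For $u\ne v$, the difference $F_{w'}(u)-F_{w'}(v)$ is an affine function of $\xi(u)$ with nonzero slope. So it vanishes with probability at most $n^{-3}$. A union bound over the pairs shows that $w'$ fails to be generic with probability at most $1/(2n)\le1/4$.
\end{proof}

\end{document}
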